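\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ut}{\tilde u}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\d}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

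\title[Stationary statistics of rotating Navier--Stokes equations]{Asymptotic uniqueness of the stationary statistics of the 3D stochastic Navier--Stokes equations under fast rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the three--dimensional Navier--Stokes equations with rotation rate $\Omega$ on an arbitrary periodic box, driven by additive white noise. The viscosity and the size of the forcing are arbitrary, and the noise may be finite--dimensional as long as it excites enough modes. We prove that the laws of any two Leray martingale solutions approach each other exponentially fast, at a rate independent of $\Omega$, up to an error of order $\exp(-|\Omega|^{\epsilon_0})$. In particular, the stationary law is unique up to this error. No Markov selection or regularization is involved. As $|\Omega|\to\infty$, all stationary laws converge to the unique invariant measure of the resonant equation, and the averaging principle of Flandoli and Mahalov holds uniformly on $[0,\infty)$. For vertically invariant forcing and large finite $\Omega$, every stationary solution is exactly two--dimensional.
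\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\T=\prod_{j=1}^3\mathbb R/2\pi a_j\mathbb Z$ be a periodic box with arbitrary $a_1,a_2,a_3>0$. The velocity $u$ of an incompressible fluid in $\T$, seen from a frame rotating about the vertical axis, obeys
\begin{equation}\label{eq:NS}
\partial_tu+u\cdot\nabla u+\Omega\,\mathbf e_3\times u+\nabla \mathsf p=\nu\Delta u+f+Q\,\partial_tW,\qquad \operatorname{div}u=0.
\end{equation}
Here $\nu>0$ is the viscosity, $\Omega\in\mathbb R$ is the Coriolis parameter, $\mathsf p$ is the pressure, $f$ is a deterministic force, and $QW$ is a spatially regular Wiener process.

The statistical theory of turbulence presumes that \eqref{eq:NS} has a single statistically steady state, to which all solutions relax. In three dimensions this is a long--standing open problem. Stationary martingale solutions exist \cite{FG}, but it is not known how two of them are related. For nondegenerate noise of limited smoothness, one can select a Markov family of solutions, and each family is exponentially mixing \cite{DD,FR,Od,Ro}. The invariant measure may however depend on the selection. Without the energy inequality there are infinitely many stationary laws \cite{HZZ}, and even with it the forced deterministic Cauchy problem can have several solutions \cite{ABC}.

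Fast rotation has a regularizing effect. Babin, Mahalov and Nicolaenko \cite{BMN} showed that, as $|\Omega|\to\infty$, the deterministic equation is approximated by a globally well--posed \emph{resonant equation}, and deduced global regularity for large $\Omega$; see also \cite{CDGG}. Flandoli and Mahalov \cite{FM} treated white noise. They proved the averaging principle, and regularity with probability close to one, on every \emph{fixed} interval $[0,T]$. This does not reach the stationary regime. White noise eventually drives the energy above any level that a given $\Omega$ can control, and from then on uniqueness may be lost.

Long time statistics under fast rotation have been studied for well--posed models. Kuksin and Maiocchi \cite{KM} considered the $\beta$--plane equation. For the primitive equations, Lin, Liu and Martinez \cite{LLM} proved convergence to the resonant invariant measure when first $\Omega\to\infty$ and then $t\to\infty$. Stationary states of three--dimensional fluids in other singular limits are the subject of \cite{CK,FGR}. For \eqref{eq:NS} we know of no earlier result on the order of limits that matters for steady states, namely $t\to\infty$ first.

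Our results hold for every box and every viscosity. Suppose that the noise acts on sufficiently many modes, and let $\W$ be the Wasserstein distance for the metric $1\wedge\|\cdot\|_{L^2}$. Theorem~\ref{thm:mixing} states that \emph{any} two Leray solutions $u,u'$ satisfy
\begin{equation}\label{eq:intro}
\W(\Law u(t),\Law u'(t))\le C\big(1+\E\|u(0)\|_{L^2}^2+\E\|u'(0)\|_{L^2}^2\big)e^{-ct}+Ce^{-|\Omega|^{\epsilon_0}},
\end{equation}
with $c,C$ independent of $\Omega$ and an absolute constant $\epsilon_0>0$. Thus the steady state is unique to all orders in the Rossby number $1/\Omega$. Theorem~\ref{thm:regular} extends the regularity result of \cite{FM} to times of order $\exp(|\Omega|^{\epsilon_0})$. Theorem~\ref{thm:limit} identifies the limit of the stationary laws and shows that averaging holds uniformly in time. We do not remove the last term in \eqref{eq:intro} for genuinely three--dimensional noise. When the forcing is independent of $x_3$, however, Theorem~\ref{thm:2D} reduces the stationary problem exactly to two dimensions. This is a white noise counterpart of a theorem of Gallet \cite{Ga}, and it gives exact uniqueness among all Leray solutions with four forced modes.

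Comparing $u$ and $u'$ with the resonant equation would leave the averaging error in \eqref{eq:intro}. We therefore couple solutions of \eqref{eq:NS} directly. We use the generalized coupling of \cite{BKS} and the weak Harris argument of \cite{HMS}, in a version that tolerates a small defect at each step. The defect is the probability of a possible singularity. To make it stretched exponentially small, we need regularity as soon as $\Omega$ exceeds a \emph{power} of the energy. Kishimoto and Yoneda \cite{KY} obtained polynomial $H^1$ bounds on rational boxes by counting exact resonances, but their threshold for $\Omega$ is exponential. Cheng and Sakellaris \cite{CS} avoided small divisors by retaining near resonances, and obtained estimates of two--dimensional type, which lead to exponential bounds. We combine the two ideas, and use the Bombieri--Pila theorem \cite{BP} to get a subcritical count of near resonances on every box. Integer points on curves were recently used by Li, Li and Sun \cite{LLS} to obtain a polynomial threshold for a different dispersion relation, that of odd viscosity on the cube. The passage from parameter--uniform mixing and finite time convergence to convergence on $[0,\infty)$ is the scheme of \cite{GM,Ng}.

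Section~\ref{sec:results} contains the setting and the statements. Section~\ref{sec:apriori} establishes the a priori bounds and Theorem~\ref{thm:regular}. Theorems~\ref{thm:mixing} and~\ref{thm:2D} are proved in Section~\ref{sec:mixing}, and Theorem~\ref{thm:limit} in Section~\ref{sec:limit}. The lattice point count and the trilinear estimates are in Appendix~\ref{sec:triads}.

\section{Assumptions and main results}\label{sec:results}

\subsection{Functional setting}
Let $H$ be the space of real, mean zero, divergence free fields in $L^2(\T)$, with the normalized inner product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$. Set $A=-\Delta$ and $H^s=\operatorname{Dom}(A^{s/2})$, with norm $\|u\|_s=\|A^{s/2}u\|$. We write $P_N$ for the projection on wavevectors $|k|\le N$, and $\bar u$ for the average of $u$ in $x_3$. Let $B(u,v)$ and $\Cc u$ be the Leray projections of $u\cdot\nabla v$ and $\mathbf e_3\times u$. Then \eqref{eq:NS} reads
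\begin{equation}\label{eq:main}
\d u+\big(\nu Au+\Omega\,\Cc u+B(u,u)\big)\d t=f\,\d t+Q\,\d W,
\end{equation}
where $W$ is a cylindrical Wiener process on $H$.

A \emph{mode} is a pair $\alpha=(k_\alpha,\pm)$ with $k_\alpha\in\prod_ja_j^{-1}\mathbb Z\setminus\{0\}$. The complexification of $H$ has an orthonormal basis $e_\alpha=h_\alpha e^{ik_\alpha\cdot x}$ such that
\[
\curl e_\alpha=\lambda_\alpha e_\alpha,\quad \lambda_\alpha=\pm|k_\alpha|,\qquad \Cc e_\alpha=-i\omega_\alpha e_\alpha,\quad \omega_\alpha=k_{\alpha,3}/\lambda_\alpha .
\]
In particular $e^{s\Cc}$ is an isometry of every Sobolev space. We write $u=\sum u_\alpha e_\alpha$.

A \emph{triad} is a triple $(\alpha,\beta,\gamma)$ with $k_\alpha+k_\beta+k_\gamma=0$. Its \emph{phase} is $\theta=\omega_\alpha+\omega_\beta+\omega_\gamma$, and its \emph{size} is $\max(|k_\alpha|,|k_\beta|,|k_\gamma|)$. For a set $\Sc$ of triads, let
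\[
b_\Sc(u,v,w)=\sum_{(\alpha,\beta,\gamma)\in\Sc}i(h_\alpha\cdot k_\beta)(h_\beta\cdot h_\gamma)\,u_\alpha v_\beta w_\gamma=\la B_\Sc(u,v),w\ra .
\]
The sum over all triads is $b(u,v,w)=\la B(u,v),w\ra$. The resonant and near resonant sets are
\[
\Rc=\{\theta=0\}\subset\Nc=\{|\theta|\le(1+\text{size})^{-300}\}.
\]
All the sets $\Sc$ that we use are invariant under permutations and under $k\mapsto-k$. For such sets $b_\Sc$ is real, $b_\Sc(u,v,w)=-b_\Sc(u,w,v)$, and
\begin{equation}\label{eq:helical}
b_\Sc(v,v,w)=\tfrac12\sum_{\Sc}(\lambda_\alpha-\lambda_\beta)\det(h_\alpha,h_\beta,h_\gamma)\,v_\alpha v_\beta w_\gamma .
\end{equation}
The last identity follows by polarizing $v\cdot\nabla v=\curl v\times v+\frac12\nabla|v|^2$.

In the rotating variable $\ut(t)=e^{\Omega t\Cc}u(t)$, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:rot}
\d\ut+\big(\nu A\ut+B^t(\ut,\ut)\big)\d t=\d z,\qquad z(t)=\int_0^te^{\Omega r\Cc}\big(f\,\d r+Q\,\d W(r)\big).
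\end{equation}
Here $B^t$, $b^t$ and $b^t_\Sc$ are obtained by multiplying the term of each triad by $e^{i\Omega\theta t}$. Integration by parts shows that $z$ is a deterministic function of the path $QW$. We denote by $z_s$ the process $z$ built from $W(s+\cdot)-W(s)$, and by $\|z\|_I$ the norm in $C^{1/3}(I;H^2)$.

\subsection{Main assumptions}
The first assumption is in force throughout the paper.

\begin{assumption}\label{cond:reg}
$f\in H^2$, and $Q\neq0$ is Hilbert--Schmidt from $H$ to $H^2$.
\end{assumption}

Set $b_0=\operatorname{Tr}(QQ^*)+2\nu^{-1}\|f\|_{-1}^2$ and $C_1=2C_*^2/\nu^2$, where $C_*$ is the constant of Lemma~\ref{lem:tri}, which depends only on $\T$.

\begin{assumption}\label{cond:range}
$P_NH\subset\operatorname{Range}Q$ for some $N$ with $\nu N^2\ge2+C_1b_0$.
\end{assumption}

\begin{remark}
Assumption~\ref{cond:range} does not involve $\Omega$ and allows $Q$ to have finite rank. A noise whose range contains every Fourier mode satisfies it for all $\nu$ and $f$.
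\end{remark}

\begin{definition}
A \emph{Leray solution} consists of a filtered probability space carrying $W$, and an adapted process $u$ with paths in $C_{\rm weak}([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);H^1)$ that solves \eqref{eq:main} weakly. Moreover, almost surely, the inequality
\begin{equation}\label{eq:EI}
\|u(t)\|^2+2\nu\int_s^t\|u\|_1^2\,\d r\le\|u(s)\|^2+\int_s^t\big(2\la f,u\ra+\operatorname{Tr}(QQ^*)\big)\d r+2\int_s^t\la u,Q\,\d W\ra
\end{equation}
holds for all $t\ge s$, for $s=0$ and for almost every $s>0$. We call such times $s$ \emph{admissible}. The solution is \emph{stationary} if $\Law u(t)$ does not depend on $t$.
\end{definition}

Galerkin approximation produces a Leray solution from every $x\in H$, and also stationary ones; cf.\ \cite{FG,FR}. A solution is \emph{strong} on an interval $I$ if it belongs to $C(I;H^1)\cap L^2(I;H^2)$. We use two classical facts \cite{Te,FR}.

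First, for $x\in H^1$ and $z\in C([0,\infty);H^2)$, equation \eqref{eq:rot} has a unique maximal strong solution. It depends measurably on $(x,z)$, and its $H^1$ norm blows up if its lifespan is finite.

Second, if $s$ is admissible and $u(s)\in H^1$, then a Leray solution coincides with the strong solution issued from $u(s)$ during the lifespan of the latter. Indeed, It\^o's formula for $\|z\|^2$ and $\la\ut,z\ra$ turns \eqref{eq:EI} into the deterministic energy inequality for $\ut-z$, and weak--strong uniqueness then applies path by path.

\subsection{Uniform exponential mixing}
For a continuous cost $d:H\times H\to[0,\infty)$, let $\W_d(\mu,\mu')=\inf\E\,d(X,Y)$, where the infimum is over $X\sim\mu$ and $Y\sim\mu'$. We write $\W$ when $d(x,y)=1\wedge\|x-y\|$.

The letters $c,C$ denote positive constants that may depend on $\T,\nu,f,Q,N$, but never on $\Omega$, on time, or on the solution. The exponent $\epsilon_0>0$ is absolute. The proof gives a very small value for it, which we have not tried to improve.

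\begin{theorem}\label{thm:mixing}
Let Assumptions~\ref{cond:reg} and~\ref{cond:range} hold. For every $\Omega$, any two Leray solutions $u,u'$ of \eqref{eq:main}, and all $t,t'\ge0$,
\[
\W(\Law u(t),\Law u'(t'))\le C\big(1+\E\|u(0)\|^2\big)e^{-ct}+C\big(1+\E\|u'(0)\|^2\big)e^{-ct'}+Ce^{-|\Omega|^{\epsilon_0}}.
\]
In particular, any two stationary laws are within distance $Ce^{-|\Omega|^{\epsilon_0}}$ of each other.
\end{theorem}

The next two results need no nondegeneracy of the noise.

\begin{theorem}\label{thm:regular}
Let Assumption~\ref{cond:reg} hold and let $u$ be a Leray solution.

1. For $t\ge1$, the probability that $u$ is not strong on $[t,t+1]$ is at most $Ce^{-ct}\E\|u(0)\|^2+Ce^{-|\Omega|^{\epsilon_0}}$.

2. If $\|u(0)\|_1\le|\Omega|^{\epsilon_0}$, then $u$ is strong on $[0,e^{|\Omega|^{\epsilon_0}}]$ with probability at least $1-Ce^{-|\Omega|^{\epsilon_0}}$.
\end{theorem}

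\begin{theorem}\label{thm:2D}
Let Assumption~\ref{cond:reg} hold, and suppose that $f$ and all fields in the range of $Q$ are independent of $x_3$. Then, for $|\Omega|$ sufficiently large, every stationary Leray solution is almost surely independent of $x_3$.
\end{theorem}

\begin{remark}
For example, let $a_1=a_2=1$ and $f=0$, and force the horizontal velocity in the four modes $\pm(1,0,0)$, $\pm(1,1,0)$, as in \cite{HM}. In a solution independent of $x_3$, the vertical velocity decays to zero, and the equation for the horizontal velocity is uniquely ergodic by \cite{HM}. Hence, for every $\nu$ and all large $|\Omega|$, equation \eqref{eq:main} has exactly one stationary law among all Leray solutions.
\end{remark}

\subsection{Fast rotation limit}
Let $\Sigma=\lim_{S\to\infty}S^{-1}\int_0^Se^{s\Cc}QQ^*e^{-s\Cc}\d s$. This operator retains the matrix entries of $QQ^*$ with $\omega_\alpha=\omega_\beta$. Let $Z$ be a Wiener process with covariance $\Sigma$. The resonant equation of \cite{BMN,FM} is
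\begin{equation}\label{eq:res}
\d U+\big(\nu AU+B_\Rc(U,U)\big)\d t=\bar f\,\d t+\d Z .
\end{equation}
By \eqref{eq:2Dlike} below, $B_\Rc$ obeys the same Ladyzhenskaya--type bound as the two--dimensional nonlinearity; see also \cite{Lu}. The two--dimensional theory therefore applies. For each $x\in H$ there is a unique solution $U(\cdot\,;x)\in C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);H^1)$. It is a function of the path $Z$, is continuous in $x$, and satisfies the energy identity.

\begin{theorem}\label{thm:limit}
Let Assumptions~\ref{cond:reg} and~\ref{cond:range} hold.

1. Equation \eqref{eq:res} has a unique invariant probability measure $\mu$, and $\W(\Law U(t;x),\mu)\le C(1+\|x\|^2)e^{-ct}$.

2. There is a function $\varepsilon(\Omega)$, tending to $0$ as $|\Omega|\to\infty$, such that every Leray solution satisfies
\[
\W(\Law u(t),\mu)\le C\big(1+\E\|u(0)\|^2\big)e^{-ct}+\varepsilon(\Omega),\qquad t\ge0 .
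\]
In particular, every stationary law is within $\varepsilon(\Omega)$ of $\mu$.

3. For each $R>0$, uniformly over $\|x\|_1\le R$ and over Leray solutions with $u(0)=x$,
\begin{equation}\label{eq:unif}
\sup_{t\ge0}\W\big(\Law\ut(t),\Law U(t;x)\big)\to0\quad\text{as }|\Omega|\to\infty .
\end{equation}

4. If $a_1,a_2,a_3$ are algebraic numbers and $QQ^*$ commutes with $\Cc$, then $\varepsilon(\Omega)$ and the supremum in \eqref{eq:unif} are $O(|\Omega|^{-c})$.
\end{theorem}

\section{A priori estimates}\label{sec:apriori}

We begin with the nonlinearity. Let $\Pi v=(0,0,\bar v_3)$. This is an orthogonal projection in $H$ that commutes with $A$ and $\Cc$. For $\eta\in(0,1]$, set
\[
\Ac=A(I-\Pi)+\eta A\Pi,\qquad \Dc(v)=\la\Ac v,Av\ra=\|(I-\Pi)v\|_2^2+\eta\|\Pi v\|_2^2 .
\]
The following lemma is proved in Appendix~\ref{sec:triads}.

\begin{lemma}\label{lem:tri}
The following bounds hold for all $t$ and $\Omega$, with constants depending only on $\T$.

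1. If $\Sc\subset\Nc$, then
\begin{equation}\label{eq:2Dlike}
|b^t_\Sc(w,u,w)|\le C_*\|u\|_1\|w\|\|w\|_1 .
\end{equation}

2. For $\eta\in(0,1]$,
\begin{equation}\label{eq:subcrit}
|b^t_\Nc(v,v,\Ac v)|\le C\big(\eta^{1/4}\|v\|\Dc(v)+\|v\|^3+\|v\|^{11/10}\|v\|_2^{19/10}\big).
\end{equation}

3. For any $\Sc$ we have $|b^t_\Sc(u,v,w)|\le C\|u\|_1\|v\|_1\|w\|_1$. If all triads of $\Sc$ have size larger than $K$, then
\begin{equation}\label{eq:high}
|b^t_\Sc(u,v,w)|\le CK^{-1/2}\|u\|_1\|v\|_1\|w\|_1,\qquad |b^t_\Sc(v,v,w)|\le CK^{-1/2}\|v\|_1\|v\|_2\|w\| .
\end{equation}
\end{lemma}

The remaining triads oscillate rapidly. For a path $u$ on an interval $I$ and $K\ge1$, let $[u]=\max_{|k_\alpha|\le K}\|u_\alpha\|_{C^{1/3}(I)}$.

\begin{lemma}\label{lem:osc}
Suppose that all triads of $\Sc$ have size at most $K$ and $|\theta|\ge\delta$. If $T\ge1$ and $|I|\le T$, then
\[
\Big|\int_Ib^t_\Sc(u,v,w)\,\d t\Big|\le CTK^7(\delta|\Omega|)^{-1/3}[u][v][w].
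\]
\end{lemma}

\begin{proof}
There are at most $CK^6$ triads, and each coefficient is at most $K$ in modulus. Let $g=u_\alpha v_\beta w_\gamma$ and $\tau=\pi/|\Omega\theta|$. Shifting time by $\tau$ changes the sign of $e^{i\Omega\theta t}$. So for $\tau\le1$,
\[
\Big|\int_Ie^{i\Omega\theta t}g\,\d t\Big|\le(T\tau^{1/3}+\tau)\|g\|_{C^{1/3}}\le2T\tau^{1/3}\|g\|_{C^{1/3}} .
\]
For $\tau>1$ the last bound is trivial.
\end{proof}

We write $\Sc_K$ for the set of triads outside $\Nc$ of size at most $K$. Lemma~\ref{lem:osc} applies to it with $\delta=(1+K)^{-300}$. To estimate $[\,\cdot\,]$, we use the bound $|B^t_\Sc(u,v)_\alpha|\le C|k_\alpha|\|u\|\|v\|$.

Next we turn to the energy. Let $\sigma$ be $\nu$ times the lowest eigenvalue of $A$, and let $\kappa=\sigma/(4\|Q\|_{H\to H}^2)$.

\begin{lemma}\label{lem:energy}
Let $u$ be a Leray solution. For every $t\ge0$ there are random variables $\Theta_t,\Xi_t\ge0$, with $\P(\Theta_t\ge r)\le e^{-\kappa r}$ and $\P(\Xi_t\ge r)\le e^{-\kappa r}$, such that for all $t'\ge t$
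\begin{equation}\label{eq:energy}
\|u(t')\|^2+\nu\int_t^{t'}\|u\|_1^2\,\d r\le e^{-\sigma t}\|u(0)\|^2+\frac{b_0}{\sigma}+\Theta_t+b_0(t'-t)+\Xi_t .
\end{equation}
Moreover, for all $t\ge0$,
\begin{equation}\label{eq:energy0}
\|u(t)\|^2+\nu\int_0^{t}\|u\|_1^2\,\d r\le\|u(0)\|^2+b_0t+\Xi_0 .
\end{equation}
The same bounds hold for \eqref{eq:res}, and for a strong solution during its lifespan.
\end{lemma}

\begin{proof}
Let $\Gamma(t)=2\int_0^t\la u,Q\,\d W\ra-2\kappa\int_0^t\|Q^*u\|^2\d r$, so that $e^{\kappa\Gamma}$ is a local martingale. By \eqref{eq:EI} and the choice of $b_0$ and $\kappa$, for admissible $s\le t$,
\begin{equation}\label{eq:EI2}
\|u(t)\|^2+\nu\int_s^t\|u\|_1^2\,\d r\le\|u(s)\|^2+b_0(t-s)+\Gamma(t)-\Gamma(s).
\end{equation}
Put $\Xi_t=\sup_{t'\ge t}(\Gamma(t')-\Gamma(t))$. Its tail bound is the exponential martingale inequality, and \eqref{eq:energy0} follows.

Let $y$ solve $\d y=(b_0-\sigma y)\d t+\d\Gamma$ with $y(0)=\|u(0)\|^2$. Set $\phi=\|u\|^2-y$ and $\psi(t)=\phi(t)+\sigma\int_0^t\phi\,\d r$. By \eqref{eq:EI2}, $\psi(t)\le\psi(s)$ for admissible $s\le t$, and $\psi(0)=0$. Hence
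\[
\phi(t)=\psi(t)-\sigma\int_0^te^{-\sigma(t-s)}\psi(s)\,\d s\le e^{-\sigma t}\psi(t)\le0 .
\]
Also $y(t)\le e^{-\sigma t}\|u(0)\|^2+b_0/\sigma+\Theta_t$, where $\Theta_t$ is the positive part of $\int_0^te^{-\sigma(t-s)}\d\Gamma(s)$. The weight in this integral is at most one, so the exponential of $\kappa$ times the integral has mean at most one. This gives the tail of $\Theta_t$. Finally, bound $\|u(s)\|^2$ by $y(s)$ in \eqref{eq:EI2}, written on $[s,t']$, and let $s\downarrow t$ through admissible times. Since $y$ is continuous, we obtain \eqref{eq:energy}.

The proof used only \eqref{eq:EI}. It applies to \eqref{eq:res} because averaging increases neither $\|f\|_{-1}$ nor the trace or norm of the covariance.
\end{proof}

Letting $t'=t\to\infty$ in \eqref{eq:energy} shows that, under any stationary law, $\|u\|^2$ has an exponential tail, uniformly in $\Omega$.

We now prove the deterministic estimate on which the paper rests. Fix $p_0=50000$.

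\begin{proposition}\label{prop:H1}
Let $M$ be sufficiently large and $|\Omega|\ge M^{p_0}$. Let $u$ be a strong solution of \eqref{eq:rot} on $I=[t_0,t_1]$, and suppose that
\[
|I|\le M,\qquad\|z\|_I\le M,\qquad\|u(t_0)\|_1\le M,\qquad\sup_I\|u\|\le M .
\]
Then $\sup_I\|u\|_1\le M^{62}$.
\end{proposition}

\begin{proof}
By continuity, it suffices to assume $\sup_I\|u\|_1\le M^{62}$ and to derive the strict inequality. Take $\eta=M^{-5}$ and $K=M^{136}$. Let $v=u-z$ and $E=\la\Ac v,v\ra$. Then $\|v\|\le CM$, $\|v\|_2^2\le M^5\Dc(v)$, and
\[
\tfrac12E'+\nu\Dc(v)=-b^t(v,v,\Ac v)-\nu\la Az,\Ac v\ra-b^t(z,v,\Ac v)-b^t(u,z,\Ac v).
\]
The three terms containing $z$ are bounded by
\[
C(M^2+M\|v\|_1)\|v\|_2\le CM^2\|v\|_2+CM^{3/2}\|v\|_2^{3/2}.
\]
We split the first term into three groups of triads. By \eqref{eq:subcrit}, those in $\Nc$ contribute at most
\[
CM^{-1/4}\Dc(v)+CM^3+CM^{11/10}\|v\|_2^{19/10}.
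\]
By \eqref{eq:high}, those outside $\Nc$ of size larger than $K$ contribute at most $CK^{-1/2}M^{62}\|v\|_2^2\le CM^{-1}\Dc(v)$. The third group is $\Sc_K$.

We absorb the powers of $\|v\|_2$ into $\nu\Dc(v)$ by Young's inequality. The largest remainder is $C(M^{11/10})^{20}\eta^{-19}=CM^{117}$. Thus
\begin{equation}\label{eq:E}
E'\le CM^{117}-2b^t_{\Sc_K}(v,v,\Ac v).
\end{equation}
Since $v'=-\nu Au-B^t(u,u)$, we have $[v]\le CK^3$ and $[\Ac v]\le CK^5$. By Lemma~\ref{lem:osc}, the integral of the last term in \eqref{eq:E} over any subinterval of $I$ is at most $CMK^{118}|\Omega|^{-1/3}$. This is at most $1$, because $|\Omega|\ge K^{360}$. Therefore $E\le CM^{118}$ and $\|v\|_1^2\le CM^{123}$. Hence $\sup_I\|u\|_1<M^{62}$ for large $M$.
\end{proof}

For $m\ge T\ge1$, define the event
\[
\Gc_t(m,T)=\Big\{u\text{ is strong on }[t,t+T],\ \sup_{[t,t+T]}\|u\|_1\le m^{124},\ \|z_t\|_{[0,T]}\le m^2\Big\}.
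\]

\begin{proposition}\label{prop:good}
Let $m$ be sufficiently large, $1\le T\le m$ and $|\Omega|\ge m^{2p_0}$. Let $u$ be a Leray solution.

1. For $t\ge1$, $\ \P(\Gc_t(m,T)^c)\le\P\big(\|u(0)\|^2>e^{\sigma(t-1)}m^{3/2}\big)+Ce^{-cm}$.

2. If $\|u(0)\|_1^2\le m$, then $\P(\Gc_0(m,T)^c)\le Ce^{-cm}$.
\end{proposition}

\begin{proof}
The martingale part of $z$ is Gaussian, and its increment over $[s,t]$ has mean square $C(t-s)$ in $H^2$. By the theorems of Kolmogorov and Fernique, its $C^{1/3}$ seminorm on a unit interval has a Gaussian tail, uniformly in $\Omega$. With probability $1-Ce^{-cm}$, this seminorm is at most $\sqrt m$ on each of the first $m+2$ unit intervals. Thus, for each fixed $s$,
\[
\P\big(\|z_s\|_{[0,T+1]}>m^2\big)\le Ce^{-cm}.
\]

To prove part 1, we exclude these events for $s=t-1$ and $s=t$. We also assume that $\Theta_{t-1},\Xi_{t-1}\le m$ and $e^{-\sigma(t-1)}\|u(0)\|^2\le m^{3/2}$. Then \eqref{eq:energy} gives
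\[
\sup_{[t-1,t+T]}\|u\|^2+\int_{t-1}^t\|u\|_1^2\,\d r\le Cm^{3/2}.
\]
So there is an admissible $s\in[t-1,t]$ with $\|u(s)\|_1\le m^2$. The strong solution issued from $u(s)$ coincides with $u$ while it exists. Apply Proposition~\ref{prop:H1} with $M=m^2$, in the rotating variable based at time $t-1$. It bounds the $H^1$ norm by $m^{124}$ on every interval $[s,t_1]\subset[s,t+T]$ within the lifespan. Hence the lifespan extends beyond $t+T$.

Part 2 is proved in the same way, with $s=0$ and \eqref{eq:energy0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
We may assume that $|\Omega|$ is large. Take $m=|\Omega|^{1/(2p_0)}$, $T=1$ and $\epsilon_0<1/(4p_0)$. Part 1 follows from Proposition~\ref{prop:good} and Markov's inequality. In part 2, every event $\Gc_j(m,1)^c$, $j=0,1,\dots$, has probability at most $Ce^{-cm}$. We sum over $j\le\exp(|\Omega|^{\epsilon_0})$.
\end{proof}

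\section{Uniform exponential mixing of \eqref{eq:main}}\label{sec:mixing}

In Section~\ref{sec:FP} we show that a number of modes independent of $\Omega$ controls the difference of two regular solutions. Section~\ref{sec:harris} converts this into Theorem~\ref{thm:mixing}. Section~\ref{sec:2D} applies a similar estimate to vertically invariant forcing.

\subsection{A Foias--Prodi estimate}\label{sec:FP}

\begin{proposition}\label{prop:FP}
Let $M$ be sufficiently large, $|\Omega|\ge M^{p_0}$, $\tau\le M$ and $\|z\|_{[0,\tau]}\le M$. Let $u$ be a strong solution of \eqref{eq:rot} on $[0,\tau]$. Let $v$ be a strong solution of the same equation with $\nu N^2P_N(u-v)\,\d t$ added to the right--hand side. If $\|u\|_1,\|v\|_1\le M$ on $[0,\tau]$, then $w=u-v$ satisfies
\[
\|w(t)\|^2\le2\|w(0)\|^2\exp\Big(-\nu N^2t+C_1\nu\int_0^t\|u\|_1^2\,\d r\Big),\qquad t\le\tau .
\]
\end{proposition}

\begin{proof}
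We have $w'+\nu Aw+\nu N^2P_Nw+B^t(w,u)+B^t(v,w)=0$, whence
\[
\tfrac{\d}{\d t}\|w\|^2+2\nu\|w\|_1^2+2\nu N^2\|P_Nw\|^2=-2b^t(w,u,w).
\]
Take $K=M^3$. By \eqref{eq:2Dlike}, the triads in $\Nc$ contribute at most $\frac\nu2\|w\|_1^2+C_1\nu\|u\|_1^2\|w\|^2$ to the right--hand side. By \eqref{eq:high}, the other triads of size larger than $K$ contribute at most $CM^{-1/2}\|w\|_1^2\le\frac\nu2\|w\|_1^2$. Also $\|w\|_1^2+2N^2\|P_Nw\|^2\ge N^2\|w\|^2$. Therefore
\[
\xi(t)=w(t)\exp\Big(\tfrac12\nu N^2t-\tfrac12C_1\nu\int_0^t\|u\|_1^2\,\d r\Big)
\]
satisfies $\frac{\d}{\d t}\|\xi\|^2\le-2b^t_{\Sc_K}(\xi,u,\xi)$.

The equations give $[\xi]\le CK^2\sup\|\xi\|$ and $[u]\le[u-z]+[z]\le CK^3$. By Lemma~\ref{lem:osc},
\[
\sup_{[0,\tau]}\|\xi\|^2\le\|\xi(0)\|^2+CMK^{114}|\Omega|^{-1/3}\sup_{[0,\tau]}\|\xi\|^2 .
\]
The coefficient in the last term is at most $\frac12$, which proves the claim.
\end{proof}

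\subsection{Proof of Theorem~\ref{thm:mixing}}\label{sec:harris}
We may assume that $|\Omega|$ is large. Define $m$, $m_1$, $M$ and $\mathbf B$ by
\[
m_1=m^{248},\qquad M=m_1^{124},\qquad|\Omega|=M^{p_0},\qquad\mathbf B=\{x:\|x\|_1\le m^{124}\}.
\]
Leray solutions need not be Markovian, so we compare them with an auxiliary chain. Given $T\ge1$, let $S(x,W)$ be the value at time $T$ of the strong solution of \eqref{eq:main} issued from $x$. We set $S(x,W)=0$ if $x\notin H^1$ or if this solution does not reach time $T$. Let $P(x,\cdot)$ be the law of $S(x,W)$.

Put $V(x,y)=\|x\|^2+\|y\|^2$ and $K_0=2(b_0/\sigma+2/\kappa)$. If $e^{-\sigma T}\le\frac14$, then by Lemma~\ref{lem:energy} every coupling $(X,Y)$ of $P(x,\cdot)$ and $P(y,\cdot)$ satisfies
\begin{equation}\label{eq:lyap}
\E V(X,Y)\le\tfrac14V(x,y)+K_0,\qquad x,y\in H .
\end{equation}
As in \cite{BKS}, we measure closeness by
\[
\rho(x,y)=\|x-y\|^2e^{C_1\|x\|^2},\qquad d=1\wedge(\rho/\rho_0)^\varsigma,\qquad\varsigma=\min\Big(\frac18,\frac{\kappa}{4C_1}\Big).
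\]
We need neither symmetry nor a triangle inequality for $d$.

\begin{proposition}\label{prop:coupling}
There are $T\ge1$ with $e^{-\sigma T}\le\frac14$, and $\rho_0,c_1\in(0,1)$, such that the following hold for all large $|\Omega|$ and all $x,y\in\mathbf B$.

1. If $d(x,y)<1$, then $\W_d(P(x,\cdot),P(y,\cdot))\le\frac14d(x,y)+Ce^{-cm}$.

2. If $V(x,y)\le4K_0$, then $\W_d(P(x,\cdot),P(y,\cdot))\le1-c_1$.
\end{proposition}

We first derive the theorem, and prove the proposition at the end of this subsection.

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
\emph{Step 1: contraction with a defect.} Following \cite{HMS}, let $c_2=c_1/(2K_0)$ and $D=\sqrt{d\,(1+c_2V)}$. By the Cauchy--Schwarz inequality and \eqref{eq:lyap},
\[
\W_D(P(x,\cdot),P(y,\cdot))^2\le\W_d(P(x,\cdot),P(y,\cdot))\,\big(1+c_2K_0+\tfrac14c_2V\big).
\]
Here and below, $d,V,D$ are evaluated at $(x,y)$. The right--hand side never exceeds $2(1+c_2V)$. For $x,y\in\mathbf B$, it is at most
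\[
\begin{cases}
\frac12D^2+Ce^{-cm}(1+V)&\text{if }d<1,\\[2pt]
1+\frac12c_2V\le\frac{1+c_1}{1+2c_1}D^2&\text{if }d=1,\ V\ge4K_0,\\[2pt]
(1-c_1)(1+c_1)\le(1-c_1^2)D^2&\text{if }d=1,\ V\le4K_0 .
\end{cases}
\]
We take square roots and integrate against a coupling of two probability measures $\pi,\pi'$. By convexity of the optimal cost \cite[Theorem 4.8]{Vi}, there is $c_3\in(0,1)$ such that
\begin{equation}\label{eq:harris}
\W_D(\pi P,\pi'P)\le(1-c_3)\W_D(\pi,\pi')+C\big(e^{-cm}+\pi(\mathbf B^c)+\pi'(\mathbf B^c)\big)^{1/2}\Lambda^{1/2},
\end{equation}
where $\Lambda=1+\int\|x\|^2(\pi+\pi')(\d x)$.

\emph{Step 2: comparison with Leray solutions.} We may assume that $t,t'\ge2$, $\E\|u(0)\|^2\le e^{\sigma t/4}$ and $\E\|u'(0)\|^2\le e^{\sigma t'/4}$. Otherwise the theorem is trivial, provided $c\le\sigma/4$ and $C$ is large. Let
\[
n=\Big\lfloor\min\Big(\frac t{2T},\frac{t'}{2T},m\Big)\Big\rfloor,\qquad s=t-nT\ge\frac t2,\qquad s'=t'-nT\ge\frac{t'}2 .
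\]
By Proposition~\ref{prop:good}, for every $r\ge s$,
\[
\P(\Gc_r(m,T)^c)\le\varepsilon:=C\big(e^{-\sigma t/4}+e^{-\sigma t'/4}+e^{-cm}\big).
\]
On $\Gc_r(m,T)$ we have $u(r)\in\mathbf B$ and $u(r+T)=S\big(u(r),W(r+\cdot)-W(r)\big)$. The increments of $W$ after time $r$ are independent of $u(r)$. Hence $\Law u(r+T)$ and $(\Law u(r))P$ are within $\varepsilon$ in total variation.

Let $\pi_j=(\Law u(s))P^j$. By induction, $\pi_j$ is within $j\varepsilon$ of $\Law u(s+jT)$ in total variation. In particular $\pi_j(\mathbf B^c)\le(j+1)\varepsilon$. By \eqref{eq:energy} and \eqref{eq:lyap}, the second moments of the $\pi_j$ are at most $C$. The same statements hold for $\pi_j'=(\Law u'(s'))P^j$.

We iterate \eqref{eq:harris} and use $D(x,y)\ge1\wedge\|x-y\|$ to obtain
\[
\W(\Law u(t),\Law u'(t'))\le2n\varepsilon+C(1-c_3)^n+C\sqrt{(n+1)\varepsilon}\le C\big(e^{-ct}+e^{-ct'}+e^{-cm}\big).
\]
Since $m$ is an absolute positive power of $|\Omega|$, the first assertion follows. For stationary solutions, let $t,t'\to\infty$.
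\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
Fix $\ell>0$ and $x\ne y$ in $\mathbf B$, and write $\rho=\rho(x,y)$. The time $T$ will be chosen independently of $\Omega$, so we may assume $T\le m$.

\emph{Construction.} Let $u$ be the strong solution of \eqref{eq:main} from $x$. Let $v$ be the local strong solution from $y$ with the same noise and the additional drift $\nu N^2P_N(u-v)$. By Assumption~\ref{cond:range}, this drift equals $Qh$, where $h$ is a linear function of $P_N(u-v)$ and $\|h\|\le C\|u-v\|$. Let $\tau$ be the first time $t$ at which
\[
t=T,\qquad\text{or}\quad\|u(t)\|_1+\|v(t)\|_1=3M,\qquad\text{or}\quad\int_0^t\|h\|^2\d r=\ell^2 .
\]
Set $h=0$ after $\tau$, and let $W'=W+\int_0^\cdot h\,\d r$. On $[0,\tau]$, $v$ is the strong solution of \eqref{eq:main} driven by $W'$.

By Girsanov's theorem, $W'$ is a cylindrical Wiener process under the measure $G\,\d\P$, where
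\[
G=\exp\Big(-\int_0^T\la h,\d W\ra-\frac12\int_0^T\|h\|^2\d r\Big),\qquad\E G^2\le e^{\ell^2},\qquad\E G^{-1}\le e^{\ell^2}.
\]
So the measure $\E[(1\wedge G)\mathbf 1_{\{W'\in\cdot\}}]$ is dominated by the law of $W$. Define $W''=W'$ with conditional probability $1\wedge G$ given $W$. Otherwise draw $W''$ from the normalized difference of these two measures. Then $W''$ has the law of $W$, and
\begin{equation}\label{eq:girsanov}
\P(W''\ne W')\le\E|1-G|\le\big(e^{\ell^2}-1\big)^{1/2},\qquad\P\big(F\cap\{W''=W'\}\big)\ge\frac{\P(F)^2}{1+e^{\ell^2}}
\end{equation}
for every event $F$ determined by $W$. The second bound follows from $\P(F)^2\le\E[\mathbf 1_F(1\wedge G)]\,\E[1\vee G^{-1}]$. Our coupling is $X=S(x,W)$, $Y=S(y,W'')$.

\emph{The successful event.} Let $\Gc$ be the event that $\Gc_0(m_1,T)$ holds both for the strong solution with data $(x,W)$ and for the one with data $(y,W'')$. By Proposition~\ref{prop:good}, $\P(\Gc^c)\le Ce^{-cm}$. On $\Gc\cap\{W''=W'\}$ we have $\|u\|_1,\|v\|_1\le M$ on $[0,\tau]$. We apply Proposition~\ref{prop:FP} in the rotating variables, together with \eqref{eq:energy0} and $\nu N^2\ge2+C_1b_0$. This gives
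\begin{equation}\label{eq:rho}
\rho(u(t),v(t))\le2\rho\,e^{-2t+C_1\Xi_0}\quad(t\le\tau),\qquad\int_0^\tau\|h\|^2\d r\le C_2\rho\,e^{C_1\Xi_0},
\end{equation}
with $C_2$ independent of $T$. Let $F=\{C_2\rho\,e^{C_1\Xi_0}<\ell^2\}$. On $F\cap\Gc\cap\{W''=W'\}$ we must have $\tau=T$. So $(X,Y)=(u(T),v(T))$ on this event, and \eqref{eq:rho} bounds $\rho(X,Y)$.

\emph{Part 1.} Here $\rho<\rho_0<1$. Take $\ell=\rho^{1/4}$. By \eqref{eq:girsanov} and the tail of $\Xi_0$,
\[
\P(W''\ne W')+\P(F^c)\le2\rho^{1/4}+(C_2\rho^{1/2})^{\kappa/C_1}\le C_3\rho^{2\varsigma}\le C_3\rho_0^{2\varsigma}d(x,y).
\]
Since $\E e^{\varsigma C_1\Xi_0}\le2$, it follows that
\[
\E\,d(X,Y)\le\big(C_3\rho_0^{2\varsigma}+4e^{-2\varsigma T}\big)d(x,y)+Ce^{-cm}.
\]
The constant $C_3$ does not depend on $T$. We fix $\rho_0$ with $C_3\rho_0^{2\varsigma}\le\frac18$. Part 1 then holds for all large $T$.

\emph{Part 2.} Now $\rho\le\rho_1:=8K_0e^{4C_1K_0}$. Take $\ell^2=C_2\rho_12^{C_1/\kappa}$, so that $\P(F)\ge\frac12$. By \eqref{eq:girsanov}, $\P(F\cap\{W''=W'\})\ge4c_1$, where $c_1=1/(16+16e^{\ell^2})$ does not depend on $T$. On $F\cap\Gc\cap\{W''=W'\}$ we have $\rho(X,Y)\le2e^{-2T}\ell^2/C_2$. Fix $T$ so large that this implies $d(X,Y)\le\frac12$. For large $|\Omega|$ we have $\P(\Gc^c)\le2c_1$, and hence $\E\,d(X,Y)\le1-c_1$.
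\end{proof}

\subsection{Proof of Theorem~\ref{thm:2D}}\label{sec:2D}
Let $\delta_K\in(0,1]$ be the minimum of $1$ and the nonzero values of $|\theta|$ over triads of size at most $K$.

\begin{proof}[Proof of Theorem~\ref{thm:2D}]
Let $w=u-\bar u$.

\emph{Step 1: a bound valid at all times.} If $\varphi$ is independent of $x_3$, then Ladyzhenskaya's inequality on horizontal sections gives $|b(w,\varphi,w)|\le C\|\varphi\|_1\|w\|\|w\|_1$. So the drift in the equation for $\bar u$ belongs to $L^2_{\rm loc}(H^{-1})$, and $\bar u$ satisfies It\^o's energy identity. We subtract this identity from \eqref{eq:EI}. The forcing cancels, and for admissible $s$ we get
\[
\|w(t)\|^2+2\nu\int_s^t\|w\|_1^2\,\d r\le\|w(s)\|^2-2\int_s^tb(w,\bar u,w)\,\d r .
\]
By Gronwall's inequality,
\begin{equation}\label{eq:wbad}
\|w(t)\|^2\le\|w(s)\|^2\exp\Big(C\int_s^t\|u\|_1^2\,\d r\Big).
\end{equation}

\emph{Step 2: decay on regular intervals.} Fix $m$, and work on $\Gc_s(m,1)$ in the rotating variable based at $s$. A resonant triad with $k_{\gamma,3}=0\ne k_{\alpha,3}$ has $\lambda_\alpha=\lambda_\beta$. So \eqref{eq:helical} gives $b_\Rc(w,\bar u,w)=-b_\Rc(w,w,\bar u)=0$.

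By \eqref{eq:high}, we can choose $K=K(m)$ so that the nonresonant triads of size larger than $K$ contribute at most $\frac\nu2\|w\|_1^2$ to $b^t(w,\bar u,w)$. Then $\xi=e^{\sigma t/2}w$ satisfies $\frac{\d}{\d t}\|\xi\|^2\le-2b^t_\Sc(\xi,\bar u,\xi)$, where $\Sc$ consists of the nonresonant triads of size at most $K$. The equation for $w$ is unforced, and each of its terms contains $w$. Hence $[\xi]\le C(m)\sup\|\xi\|$, while $[\bar u]\le C(m)$. Lemma~\ref{lem:osc} with $\delta=\delta_K$ gives
\[
\sup_{[0,1]}\|\xi\|^2\le\|\xi(0)\|^2+C(m)|\Omega|^{-1/3}\sup_{[0,1]}\|\xi\|^2 .
\]
For $|\Omega|\ge\Omega_0(m)$, we conclude that
\begin{equation}\label{eq:wgood}
\|w(s+1)\|^2\le e^{-\sigma/2}\|w(s)\|^2\quad\text{on }\Gc_s(m,1).
\end{equation}

\emph{Step 3: stationarity.} Let $u$ be stationary, and suppose that $\pi_0=\P(w(0)\ne0)>0$. Under $\P'=\P(\,\cdot\mid w(0)\ne0)$, the process $u$ is still a Leray solution, and $\E'\|u(0)\|^4<\infty$. By Fubini's theorem there is $s_0\in[1,2]$ such that all the times $s_j=s_0+j$ are almost surely admissible. With $C$ as in \eqref{eq:wbad}, put
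\[
Y_j=\mathbf 1_{\Gc_{s_j}(m,1)^c}\Big(\frac\sigma2+C\int_{s_j}^{s_{j+1}}\|u\|_1^2\,\d r\Big).
\]
By \eqref{eq:wbad} and \eqref{eq:wgood}, $\|w(s_n)\|^2\le\|w(s_0)\|^2\exp(-\sigma n/2+\sum_{j<n}Y_j)$.

Lemma~\ref{lem:energy}, Proposition~\ref{prop:good} and the Cauchy--Schwarz inequality give $\limsup_j\E'Y_j\le Ce^{-cm}$, with constants independent of $u$ and $\pi_0$. Fix $m$ so that this is at most $\sigma/10$. For large $n$, Markov's inequality then gives
\[
\P'\big(\|w(s_n)\|^2\le e^{-\sigma n/4}\|w(s_0)\|^2\big)\ge\tfrac12 .
\]
On the event $\{w(0)=0\}$, the field $w$ vanishes at all times, by \eqref{eq:wbad}. Hence, for each $r>0$,
\[
\P(\|w(0)\|>r)=\P(\|w(s_n)\|>r)\le\tfrac12\pi_0+o(1)\quad\text{as }n\to\infty .
\]
Letting $r\to0$ gives $\pi_0\le\pi_0/2$, a contradiction. So $w(0)=0$ almost surely, and $w\equiv0$.
\end{proof}

\section{Fast rotation limit}\label{sec:limit}

The proof of Theorem~\ref{thm:limit} combines Theorem~\ref{thm:mixing} with a finite time comparison. The comparison is a version of the averaging theorem of \cite{FM} that keeps track of the length of the time interval. Define
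\[
\Delta(T,\Omega)=\sup\W\big(\Law\ut(t),\Law U(t;x)\big),
\]
where the supremum is over $t\le T$, $\|x\|_1^2\le T$, and Leray solutions with $u(0)=x$.

\begin{proposition}\label{prop:finite}
For large $T$, $\ \limsup_{|\Omega|\to\infty}\Delta(T,\Omega)\le Ce^{-cT}$. Under the hypotheses of Theorem~\ref{thm:limit}, part 4, for large $T$ and $|\Omega|\ge T^{2p_0}$,
\[
\Delta(T,\Omega)\le Ce^{-cT}+e^{CT}|\Omega|^{-c}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
1. Fix $x,y\in H^1$ and $t\ge0$. Apply Theorem~\ref{thm:mixing} to Leray solutions issued from $x$ and $y$. Since $e^{\Omega t\Cc}$ is an isometry, for large $T$,
\[
\W\big(\Law U(t;x),\Law U(t;y)\big)\le C(1+\|x\|^2+\|y\|^2)e^{-ct}+Ce^{-|\Omega|^{\epsilon_0}}+2\Delta(T,\Omega).
\]
The last two terms disappear when $|\Omega|\to\infty$ and then $T\to\infty$. By continuity, the resulting bound extends to $x,y\in H$.

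An invariant measure $\mu$ exists by \eqref{eq:energy0} and the Krylov--Bogoliubov argument. Every invariant measure has a finite second moment, by \eqref{eq:energy}. Integrating the bound in $y$ against $\mu$ proves part 1.

The maps $e^{s\Cc}$ commute with $A$ and $B_\Rc$, and they preserve $\bar f$ and the law of $Z$. By uniqueness, they preserve $\mu$. Consequently
\begin{equation}\label{eq:iso}
\W(\Law u(t),\mu)=\W(\Law\ut(t),\mu).
\end{equation}

2. Let $u'$ be a Leray solution with $u'(0)=0$. By \eqref{eq:iso} and part 1, $\W(\Law u'(T),\mu)\le\Delta(T,\Omega)+Ce^{-cT}$. Theorem~\ref{thm:mixing} with $t'=T$ now gives part 2, with
\[
\varepsilon(\Omega)=Ce^{-|\Omega|^{\epsilon_0}}+\inf_{T\ge1}\big(\Delta(T,\Omega)+Ce^{-cT}\big).
\]
This tends to zero by Proposition~\ref{prop:finite}.

3. Let $T\ge R^2$. For $t\le T$, the distance in \eqref{eq:unif} is at most $\Delta(T,\Omega)$. For $t\ge T$, it is at most $C(1+R^2)e^{-cT}+\varepsilon(\Omega)$, by \eqref{eq:iso} and parts 1 and 2. Let $|\Omega|\to\infty$ and then $T\to\infty$.

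4. In parts 2 and 3, take $T$ to be a small multiple of $\log|\Omega|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
\emph{Step 1: the forcing.} The martingale part of $z$ is Gaussian with independent increments, and its covariance at time $t$ tends to $t\Sigma$. It is bounded in probability in $C^{1/3}([0,T];H^2)$, hence tight in $C([0,T];H^1)$. So it converges in law to $Z$ in the latter space. Since nonzero frequencies satisfy $|\omega_\alpha|\ge c/|k_\alpha|$, we also have
\[
\Big\|\int_0^t\big(e^{\Omega r\Cc}f-\bar f\big)\d r\Big\|_1\le C\|f\|_2/|\Omega| .
\]
Therefore $Z$ can be realized on an extension of the probability space so that $\zeta(t)=z(t)-t\bar f-Z(t)$ satisfies
\[
\chi(T,\Omega):=\E\Big[1\wedge\sup_{[0,T]}\|\zeta\|_1\Big]\to0\quad\text{as }|\Omega|\to\infty .
\]
The joint law of $(z,Z)$ does not depend on the Leray solution. If $QQ^*$ commutes with $\Cc$, we take $Z$ to be the martingale part of $z$, and then $\chi\le C/|\Omega|$.

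\emph{Step 2: a pathwise estimate.} Let $U=U(\cdot\,;x)$ be driven by this $Z$. By Proposition~\ref{prop:good} and \eqref{eq:energy0}, outside an event of probability $Ce^{-cT}+\chi$, the event $\Gc_0(T,T)$ holds, $\sup_{[0,T]}\|\zeta\|_1\le1$, and
\[
\sup_{[0,T]}\big(\|u\|^2+\|U\|^2\big)+\int_0^T\big(\|u\|_1^2+\|U\|_1^2\big)\d r\le CT .
\]
The function $g=\ut-U-\zeta$ vanishes at $t=0$ and satisfies
\[
\tfrac12\tfrac{\d}{\d t}\|g\|^2+\nu\|g\|_1^2=-\nu\la A\zeta,g\ra-b_\Rc(g+\zeta,\ut,g)-b_\Rc(U,\zeta,g)-b^t_{\Rc^c}(\ut,\ut,g).
\]
Fix $K\ge1$, and let $\Sc$ be the set of nonresonant triads of size at most $K$. By Lemma~\ref{lem:tri} and Young's inequality,
\[
\tfrac{\d}{\d t}\|g\|^2\le C\|u\|_1^2\|g\|^2+C\big(1+\|u\|_1^2+\|U\|_1^2\big)\|\zeta\|_1^2+CK^{-1}\|u\|_1^4-2b^t_\Sc(\ut,\ut,g).
\]
The equation for $g$ contains no forcing. Thus $[g]\le CK^2T$, while $[\ut]\le CK^2T^2$. By Lemma~\ref{lem:osc}, the integral of the last term over $[0,t]$ is at most $CT^6K^{13}(\delta_K|\Omega|)^{-1/3}$. We apply Gronwall's inequality and absorb all powers of $T$ into $e^{CT}$. This yields
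\begin{equation}\label{eq:Delta}
\Delta(T,\Omega)\le Ce^{-cT}+e^{CT}\big(\chi(T,\Omega)+K^{-1/2}+K^7(\delta_K|\Omega|)^{-1/6}\big).
\end{equation}
The first claim follows by letting $|\Omega|\to\infty$ and then $K\to\infty$.

\emph{Step 3: algebraic periods.} Choose a positive integer $n$ such that all $n/a_j$ are algebraic integers. For a triad of size at most $K$, the number $n^3\lambda_\alpha\lambda_\beta\lambda_\gamma\theta$ is an algebraic integer of bounded degree, and its conjugates are $O(K^3)$. If it is nonzero, the product of its conjugates has modulus at least one. Hence $\delta_K\ge cK^{-C}$. We take $K$ to be a small power of $|\Omega|$ in \eqref{eq:Delta}.
\end{proof}

\appendix

\section{Near resonant triads}\label{sec:triads}

In this appendix, constants depend only on $\T$. For $L\in\{1,2,4,\dots\}$, let $\Nc_L$ be the set of triads in $\Nc$ with $L\le1+\text{size}<2L$. These triads have $|\theta|\le L^{-300}$.

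The number of vanishing vertical wavenumbers in a triad is three, one or zero. We call the triad \emph{planar}, \emph{catalytic} or \emph{three--wave}, respectively. If a triad in $\Nc_L$ is catalytic with $k_{\gamma,3}=0$, then $\theta=k_{\alpha,3}(\lambda_\alpha^{-1}-\lambda_\beta^{-1})$. Hence
\begin{equation}\label{eq:cat}
|\lambda_\alpha-\lambda_\beta|\le CL^{-298}.
\end{equation}

We use the theorem of Bombieri and Pila \cite{BP} in the following form. An absolutely irreducible real plane curve of degree $n\ge2$ contains at most $C(n,\epsilon)L^{1/n+\epsilon}$ integer points in a square of side $L\ge1$. The constant does not depend on the coefficients of the curve.

\begin{lemma}\label{lem:count}
Each mode belongs to at most $CL^2$ triads of $\Nc_L$, and at most $CL^{8/5}$ of these are three--wave triads.
\end{lemma}

\begin{proof}
We may assume that $L$ is large. Fix $\alpha$, and write $k=k_\alpha$, $p=k_\beta$, $q=k_\gamma=-k-p$. It suffices to count the possible $p$.

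The conditions $p_3=0$ or $q_3=0$ leave $O(L^2)$ choices. If $k_3=0\ne p_3$, then \eqref{eq:cat}, with the indices permuted, gives
\[
\big|2k\cdot p+|k|^2\big|=\big||q|^2-|p|^2\big|\le CL^{-297}.
\]
Choose $j$ with $k_j\neq0$. Each line parallel to the $j$th axis contains at most one such $p$. So there are again $O(L^2)$ choices.

For three--wave triads, fix also $p_3$, for which there are $O(L)$ choices. Consider
\[
F=\frac{|p|^4|q|^4}{\omega_\alpha^4}\prod_{\pm,\pm}(\omega_\alpha\pm\omega_\beta\pm\omega_\gamma).
\]
The product equals $\omega_\alpha^4+\omega_\beta^4+\omega_\gamma^4-2\omega_\alpha^2\omega_\beta^2-2\omega_\beta^2\omega_\gamma^2-2\omega_\gamma^2\omega_\alpha^2$, where $\omega_\beta^2=p_3^2/|p|^2$ and $\omega_\gamma^2=q_3^2/|q|^2$. Thus $F$ is a polynomial of degree $8$ in $(p_1,p_2)$, with leading part $(p_1^2+p_2^2)^4$.

Let $X$ be the set of points $(p_1,p_2)$ that occur in our triads. One factor of the product is $\theta$, the others are at most $3$ in modulus, and $|\omega_\alpha|\ge c/L$. Hence
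\begin{equation}\label{eq:F}
|F|\le CL^{-288}\quad\text{on }X .
\end{equation}

We first claim that no line contains nine points of $X$. On a line parametrized by arclength, $F$ is monic of degree $8$. Nine points $t_0,\dots,t_8$ of $X$ would be separated by at least $c$. Lagrange interpolation would then give $1=\sum_iF(t_i)\prod_{j\ne i}(t_i-t_j)^{-1}$, which contradicts \eqref{eq:F}.

Next we claim that $X$ lies on an algebraic curve of degree at most $8$. Use the integer coordinates $(a_1p_1,a_2p_2)$. There are $45$ monomials of degree at most $8$, and their degrees add up to $240$. Suppose that the integer matrix of their values on $X$ has rank $45$. Then it has a $45\times45$ submatrix whose determinant has modulus at least one and whose cofactors are $O(L^{240})$. By Cramer's rule and \eqref{eq:F}, all coefficients of $F$ would be $O(L^{-48})$. This contradicts the form of its leading part. So the rank is smaller than $45$, and some nonzero real polynomial of degree at most $8$ vanishes on $X$.

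Factor this polynomial over $\mathbb C$. A linear factor vanishes at no more than $8$ points of $X$. An irreducible factor that is not proportional to a real polynomial has at most $64$ real zeros, by B\'ezout's theorem applied to it and its conjugate. Every other factor vanishes at $O(L^{3/5})$ points of $X$, by the Bombieri--Pila theorem. Hence $\#X\le CL^{3/5}$. Summing over $p_3$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tri}]
The maps $e^{s\Cc}$ preserve all the norms involved and commute with $\Ac$. So it suffices to treat $t=0$.

We start with a restricted convolution bound of the type used in \cite{BMN}. Let $\Sc\subset\Nc_L$, and suppose that each mode belongs to at most $n$ triads of $\Sc$. A pair $(\beta,\gamma)$ determines $\alpha$ up to two choices. By the Cauchy--Schwarz inequality, $\sum_\Sc|u_\alpha v_\beta w_\gamma|\le\sqrt{2n}\,\|u\|\|v\|\|w\|$. Let $u^L$ be the part of $u$ with $L/2\le1+|k|<2L$. At least two wavevectors of each triad of $\Nc_L$ lie in this range. Therefore
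\begin{equation}\label{eq:conv}
\sum_\Sc|u_\alpha v_\beta w_\gamma|\le C\sqrt n\,\big(\|u\|\|v^L\|\|w^L\|+\|u^L\|\|v\|\|w^L\|+\|u^L\|\|v^L\|\|w\|\big).
\end{equation}

1. Apply \eqref{eq:conv} to $w$, $A^{1/2}u$, $w$, with $n=CL^2$. We obtain
\[
|b_\Sc(w,u,w)|\le C\sum_LL\big(\|w\|\|u^L\|_1\|w^L\|+\|u\|_1\|w^L\|^2\big)\le C_*\|u\|_1\|w\|\|w\|_1 .
\]

2. We treat the three kinds of triads separately.

For three--wave triads, the coefficient of $v_\alpha v_\beta v_\gamma$ is $O(L^3)$, and $n=CL^{8/5}$. By \eqref{eq:conv} and interpolation, their contribution is at most
\[
C\|v\|\sum_LL^{19/5}\|v^L\|^2\le C\|v\|\|v\|_{19/10}^2\le C\|v\|^{11/10}\|v\|_2^{19/10}.
\]

For a catalytic triad with $k_{\gamma,3}=0$, we have $(\Ac v)_\alpha=\lambda_\alpha^2v_\alpha$ and $(\Ac v)_\beta=\lambda_\beta^2v_\beta$. By \eqref{eq:helical}, its six orderings together contribute
\[
(\lambda_\alpha-\lambda_\beta)\det(h_\alpha,h_\beta,h_\gamma)\,v_\alpha v_\beta\Big[(\Ac v)_\gamma+\big(\lambda_\alpha\lambda_\beta-\lambda_\gamma(\lambda_\alpha+\lambda_\beta)\big)v_\gamma\Big].
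\]
For exact resonances this vanishes, which is the cancellation of \cite{BMN}. In general it is $O(L^{-296}\|v\|^3)$, by \eqref{eq:cat}. Since $\Nc_L$ has $O(L^6)$ elements, the catalytic triads contribute $O(\|v\|^3)$.

All planar triads belong to $\Nc$, and their sum is $b(\bar v,\bar v,\Ac\bar v)$. Write $\bar v=(\bar v_h,\bar v_3)$. The horizontal part vanishes, by conservation of enstrophy in two dimensions. What remains is $-\eta\int(\bar v_h\cdot\nabla\bar v_3)\Delta\bar v_3$. By Agmon's inequality in two dimensions and interpolation, its modulus is at most
\[
C\eta\,\|v\|\,\|(I-\Pi)v\|_2^{1/2}\|\Pi v\|_2^{3/2}\le C\eta^{1/4}\|v\|\Dc(v).
\]
This proves \eqref{eq:subcrit}.

3. Apply H\"older's inequality and the embeddings $H^{1/2}\subset L^3$, $H^1\subset L^6$ to the scalar functions with Fourier coefficients $\sum_\pm|u_{(k,\pm)}|$, and likewise for $v$ and $w$. This gives
\[
\sum_{\text{all triads}}|u_\alpha v_\beta w_\gamma|\le C\|u\|_{1/2}\|v\|_1\|w\|,
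\]
and the three norms may be permuted. The first assertion follows at once.

In a triad of size larger than $K$, at least two wavevectors are longer than $K/2$. For a field supported on such wavevectors, $\|\cdot\|_{1/2}\le CK^{-1/2}\|\cdot\|_1$. For the first bound in \eqref{eq:high}, one of $u,w$ has a long wavevector. We put it in $H^{1/2}$, the other in $H^1$, and $\nabla v$ in $L^2$. For the second bound, one of $v,\nabla v$ has a long wavevector. We put it in $H^{1/2}$, the other in $H^1$, and $w$ in $L^2$.
\end{proof}

\end{document}
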